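\documentclass[11pt,a4paper]{amsart}
\usepackage{mathptmx}
\DeclareMathOperator{\cc}{cc}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{prob*}{Problem}

\begin{document}
\title{The Maximum Pebbling Cost of a Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alwen and Serbinenko introduced the cumulative cost of a directed acyclic
graph, the least total number of pebbles used over all rounds of a parallel
pebbling, as a measure of memory hardness. For $N$ vertices and bounded
indegree, its maximum was known to lie between $N^2/\log N$ and
$N^2\log\log N/\log N$, up to constant factors. We use stacks of expanders
to construct explicit graphs of indegree~$2$ that attain the upper bound.
More generally, we show that the maximum for indegree $\delta$ has order
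$N^2\min\{1,\delta\log\log N/\log N\}$ for every $\delta\ge2$. We also show
that the maximum parallel space-time cost for bounded indegree has order
$N^2/\log\log N$, in both the ordinary and the reversible game.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite directed acyclic graph with one sink. A \emph{pebbling}
of $G$ is a sequence $P_0=\emptyset,P_1,\dots,P_t$ of sets of vertices such
that the sink is in $P_t$, and every vertex of $P_i\setminus P_{i-1}$ has
all its parents in $P_{i-1}$. Any number of pebbles may be placed or removed
in one round. In \cite{AS}, Alwen and Serbinenko introduced the
\emph{cumulative cost} of $G$,
\[
\cc(G)=\min\sum_{i=1}^{t}|P_i|,
\]
where the minimum is over all pebblings. They showed that, in the parallel
random oracle model, a lower bound on $\cc(G)$ gives a lower bound on the
cumulative memory needed to evaluate a hash function wired according to $G$.
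This has made $\cc$ the standard measure for data-independent memory-hard
functions.

Let $CC(N,\delta)$ be the maximum of $\cc(G)$ over graphs with at most $N$
vertices and indegree at most $\delta$. Clearly $CC(N,\delta)\le N^2$, and a
basic question is how close a sparse graph can come to this. Let us see what
such a graph must look like. The \emph{depth} of a vertex is the number of
vertices on a longest path ending there, and the depth of a graph is the
largest depth of a vertex. A graph of depth $d$ costs at most $Nd$. Alwen
and Blocki~\cite{AB} showed that a graph is also cheap if it can be made
shallow by deleting a few vertices. By a lemma of Valiant~\cite{Val} this is
always possible, and they deduced that
$CC(N,\delta)=O(N^2\log\log N/\log N)$ for fixed~$\delta$.

In the other direction, Alwen, Blocki and Pietrzak~\cite{ABP} proved that
$CC(N,2)=\Omega(N^2/\log N)$, using the graphs of Erd\H{o}s, Graham and
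Szemer\'edi~\cite{EGS}. The same bound was later obtained by a practical
random construction~\cite{ABH} and by an explicit one~\cite{BCLS}. The
remaining factor of $\log\log N$ has been open since then. Blocki et
al.~\cite{BHK} gave a candidate that removes it subject to an unproved
conjecture. Blocki, Lee and Zhou~\cite{BLZ} showed how to make an expensive
graph out of one that stays deep under deletions. However, the graphs known
to survive $\Omega(N\log\log N/\log N)$ deletions, due to
Schnitger~\cite{Sch} and to Blocki and Cinkoske~\cite{BC}, were not shown to
stay deep enough for this purpose.

In this paper, we close the gap. We show that
\[
CC(N,\delta)=\Theta\Bigl(N^2\min\Bigl\{1,\frac{\delta\log\log N}{\log N}\Bigr\}\Bigr)
\]
uniformly for $\delta\ge2$. In particular, quadratic cost first becomes
possible at indegree of order $\log N/\log\log N$. For $\delta=2$, our
graphs are constructed deterministically in polynomial time. We also
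consider the space-time cost of a pebbling, and answer a question of Blocki,
Holman and Lee~\cite{BHL} about the reversible game.

The main idea comes from the work of Brightwell and Keller~\cite{BK} on the
reversal ratio of a poset. They stack bounded-degree expanders, as
Fox~\cite{Fox} had done for another purpose, and show that every linear
extension is close to the order of the layers. The top of one layer and the
bottom of a later one expand towards each other, so the number of reversed
pairs decays geometrically with the distance between the layers. We run this
argument at all scales simultaneously. The linear extension is replaced by
the depth function that remains after some vertices have been deleted.

Logarithms are to base~$2$ unless written $\ln$, and we make no attempt to
optimize constants. For background on expanders, see the survey~\cite{HLW}.

\section{Graphs with large cumulative cost}\label{sec:explicit}

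In this section, we construct the graphs of indegree~$2$. We begin with an
auxiliary graph $\Gamma$ of logarithmic degree, and then replace its
vertices by gadgets.

Call a bipartite graph with two classes of size $k$ \emph{expanding} if
every subset $X$ of either class has at least $\min\{16|X|,3k/4\}$
neighbors. There is an absolute constant $D$ such that, whenever $k$ is a
power of~$2$, an expanding graph of maximum degree at most $D$ can be
constructed in polynomial time. Indeed, if a regular bipartite graph has
normalized second singular value at most $1/8$, then Tanner's inequality
gives $X$ at least $|X|/(1/64+|X|/k)$ neighbors, which suffices. A fixed
power of the Margulis--Gabber--Galil graph has this property when $k$ is a
power of~$4$ (see \cite{GG,HLW}). Duplicating every vertex deals with the
other values of $k$.

Let $m=2^h$. For $0\le j<h$, cut $[m]=\{1,\dots,m\}$ into consecutive
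\emph{$j$-blocks} of length $2^j$. Put an expanding graph between each two
consecutive $j$-blocks, with edges directed towards the later block, and
call these edges \emph{$j$-edges}. Let $\Gamma$ be the union of these $h$
stacks, keeping parallel edges. Its indegrees and outdegrees are at most
$K=Dh$. This is a version of the graph in~\cite{EGS}.

Suppose that each $p\in[m]$ is assigned a real interval $[a_p,b_p]$, with
$a_p\le b_p$. A pair $(p,q)$ with $p<q$ is \emph{reversed} if $b_p\ge a_q$.
We give such a pair weight $1/(q-p)$. Our first result says that the
reversed edges of $\Gamma$ control all the reversed pairs.

\begin{prop}\label{prop:reversed}
If $r$ edges of $\Gamma$ are reversed, then the total weight $W$ of the
reversed pairs is at most $12m+17r$.
\end{prop}

\begin{proof}
Let $r_j$ be the number of reversed $j$-edges. Let $\rho_j(s)$ be the number
of reversed pairs whose $j$-blocks are $s$ apart, where consecutive blocks
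are $1$ apart. For blocks $I$ and $J$, write $\rho(I,J)$ for the number of
reversed pairs in $I\times J$.

Fix $j\ge4$ and $s\in\{2,3\}$, and put $k=2^j$. Take $j$-blocks $I$ and $J$,
with $J$ lying $s$ blocks after $I$. Let $I^+$ be the block after $I$, and
$J^-$ the block before $J$. Let $t$ be the number of reversed $j$-edges in
the $s$ expanding graphs between $I$ and $J$. We claim that
\begin{equation}\label{eq:step}
\rho(I,J)\le\frac{\rho(I^+,J)+\rho(I,J^-)}{12}+2kt.
\end{equation}
This is trivial if $t\ge k/2$, so assume that $t<k/2$. Let $T$ consist of
$k/16$ elements of $I$ with the largest values of $b_p$. Let $T'$ consist of
$k/16$ elements of $J$ with the smallest values of $a_q$.

Suppose some reversed pair $(p,q)\in I\times J$ has $p\notin T$ and
$q\notin T'$, and put $\theta=b_p$. Then $b_x\ge\theta$ for all $x\in T$,
and $a_y\le\theta$ for all $y\in T'$. Let $t_1,\dots,t_s$ count the reversed
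edges in the $s$ graphs, in order. Following unreversed edges out of $T$, we
find at least $3k/4-t_1>k/16$ elements $z\in I^+$ with $a_z>\theta$. If
$s=3$, we repeat this step once. In either case, at least $3k/4-t_{s-1}$
elements $z\in J^-$ have $a_z>\theta$. Following unreversed edges backwards
from $T'$, we find at least $3k/4-t_s$ elements $z\in J^-$ with
$b_z<\theta$. These two subsets of $J^-$ are disjoint, but their sizes add
up to more than $k$. Hence every reversed pair in $I\times J$ meets
$T\cup T'$.

For $q\in J$, let $X_q$ be the set of $p\in T$ such that $(p,q)$ is
reversed. Since $|X_q|\le k/16$, this set has at least $12|X_q|$ neighbors
in $I^+$. If $p\in X_q$ and the edge $pp'$ is not reversed, then
$b_{p'}>b_p\ge a_q$, so $(p',q)$ is reversed. Summing over $q$, we obtain
$12\sum_q|X_q|\le\rho(I^+,J)+kt$. By symmetry, at most
$(\rho(I,J^-)+kt)/12$ reversed pairs in $I\times J$ meet $T'$. This
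proves~\eqref{eq:step}.

Summing \eqref{eq:step} over $I$ gives
$\rho_j(s)\le\rho_j(s-1)/6+6\cdot2^jr_j$. So, writing
$R_j=\rho_j(2)+\rho_j(3)$, we have
\begin{equation}\label{eq:scale}
R_j\le\tfrac15\rho_j(1)+13\cdot2^jr_j\qquad(j\ge4).
\end{equation}

We now compare different scales. Given $p$ and $q$ with $q-p\ge2$, take the
least $i$ for which their $i$-blocks are at most $3$ apart. These blocks are
then $2$ or $3$ apart, so $q-p>2^i$. Moreover, if their $j$-blocks are
consecutive, then $i<j$. Setting $\Sigma=\sum_j2^{-j}R_j$, we see that
\[
W\le m+\Sigma\qquad\text{and}\qquad\rho_j(1)\le m+\sum_{i<j}R_i.
\]
The second inequality gives $\sum_{j\ge4}2^{-j}\rho_j(1)\le m+\Sigma$. Each
of the four terms of $\Sigma$ with $j\le3$ is at most $2m$. Therefore
\eqref{eq:scale} yields $\Sigma\le8m+(m+\Sigma)/5+13r$, and the result
follows.
\end{proof}

Next we pass from a small weight of reversed pairs to a large set containing
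none. Let $w(p)$ be the total weight of the reversed pairs containing $p$,
so that $\sum_pw(p)=2W$. The proof of the next lemma combines the binary
search argument of Erg\"un et al.~\cite{EKK} with a random search
tree~\cite{SA}. It does not involve $\Gamma$, and holds for every $m$.

\begin{lem}\label{lem:tree}
There is a random set $Z\subseteq[m]$ containing no reversed pair, such that
$\Pr(p\in Z)\ge\exp(-w(p))$ for every $p$.
\end{lem}

\begin{proof}
Give the elements of $[m]$ independent uniform priorities in $[0,1]$. Say
that $q\ne p$ \emph{guards} $p$ if $q$ has the least priority among the
elements from $p$ to $q$ inclusive. Let $Z$ be the set of elements that do
not form a reversed pair with any of their guards.

Take $p<q$ in $Z$, and let $z$ have the least priority in $\{p,\dots,q\}$.
If $z$ is $p$ or $q$, then one of these guards the other. Otherwise $z$
guards both, and $b_p<a_z\le b_z<a_q$. In each case $(p,q)$ is not reversed.

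For fixed $p$, the guards $q>p$ are the record minima of the priorities read
from $p$ onwards. They therefore occur independently, with probabilities
$1/(q-p+1)$. So the probability that none forms a reversed pair with $p$ is
\[
\prod_q\Bigl(1+\frac1{q-p}\Bigr)^{-1}\ge\exp\Bigl(-\sum_q\frac1{q-p}\Bigr),
\]
where $q$ ranges over the elements with $(p,q)$ reversed. The corresponding
bound holds on the left. Given the priority of $p$, the events on the two
sides are independent, and both conditional probabilities are non-increasing
in that priority. By Chebyshev's integral inequality, the two bounds may be
multiplied.
\end{proof}

We now reduce the indegree. Replacing vertices by well-connected gadgets, so
that a deleted vertex does no more harm than a few deleted edges, is an idea
of Blocki and Cinkoske~\cite{BC}. A \emph{$K$-superconcentrator} is an
acyclic graph with $K$ sources, called inputs, and $K$ sinks, called
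outputs, in which any $s$ inputs are joined to any $s$ outputs by $s$
vertex-disjoint paths. Gabber and Galil~\cite{GG} construct these explicitly
with $O(K)$ edges. After replacing the edges into each vertex by a binary
tree, we may assume that they have $O(K)$ vertices and indegree at most~$2$.

Our \emph{gadget} consists of two $K$-superconcentrators. The $i$th output
of the first is joined to the $i$th input of the second by a path with
$\lceil\sqrt{K/i}\,\rceil$ internal vertices. The gadget has $O(K)$
vertices. For $s<K$, any $s+1$ of its inputs are joined to any $s+1$ of its
outputs by disjoint paths, each of length at least $\sqrt{K/(s+1)}$: we
route them through the first $s+1$ connecting paths.

Take one gadget for each $p\in[m]$. For each edge $pq$ of $\Gamma$, add an
edge from an output of gadget $p$ to an input of gadget $q$, using each
input and output at most once. The resulting graph $G_h$ has indegree~$2$
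and $\Theta(mh)$ vertices.

\begin{prop}\label{prop:deep}
Let $1\le x<h/2$. If $S$ is a set of at most $xm$ vertices, then $G_h-S$ has
depth at least $\frac m2\sqrt{h/(3x)}\,\exp(-388x)$.
\end{prop}

\begin{proof}
Let $d(v)$ be the depth of $v$ in $G_h-S$, with $d(v)=0$ for $v\in S$. Let
$s_p$ be the number of vertices of $S$ in gadget $p$.

Suppose that $s_p<K$. Let $X_p$ consist of $s_p+1$ inputs of the gadget with
the largest values of $d$, and $Y_p$ of $s_p+1$ outputs with the smallest
values. Set $a_p=\min_{X_p}d$ and $b_p=\max_{Y_p}d$. One of the $s_p+1$
disjoint paths from $X_p$ to $Y_p$ avoids $S$, so
\[
b_p-a_p\ge\sqrt{K/(s_p+1)}.
\]
Mark the vertices of $X_p\cup Y_p$, and the inputs that lie in $S$. If
instead $s_p\ge K$, set $a_p=b_p=0$ and mark all inputs and outputs. In
either case, at most $3s_p+2$ vertices of gadget $p$ are marked.

Suppose that an edge $pq$ of $\Gamma$ is represented by an edge $uv$ with
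both ends unmarked. Then $d(u)\ge b_p>0$, so $u\notin S$, and
$a_q\ge d(v)>d(u)\ge b_p$. Thus at most $3xm+2m$ edges of $\Gamma$ are
reversed, and Proposition~\ref{prop:reversed} gives $W\le97xm$.

The intervals indexed by the set $Z$ of Lemma~\ref{lem:tree} are pairwise
disjoint, and lie between $0$ and the depth of $G_h-S$. Taking expectations,
this depth is at least $\sum_p(b_p-a_p)\exp(-w(p))$. At least $m/2$ elements
$p$ have $s_p\le2x<K$, and each of them has $b_p-a_p\ge\sqrt{h/(3x)}$. The
average of $w(p)$ over these elements is at most $4W/m\le388x$. Jensen's
inequality completes the proof.
\end{proof}

It remains to turn depth into cost. The next lemma is a version of the
superconcentrator overlay of Blocki, Lee and Zhou~\cite{BLZ}, and the device
of sampling every $g$th round is from~\cite{ABP}. We include a proof because
we shall need the dependence on $\delta$.

\begin{lem}\label{lem:overlay}
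Let $\delta\ge2$ and $e\ge1$ be integers, and put
$g=\lceil(e+1)/(\delta-1)\rceil$. Let $H$ be an acyclic graph with $n$
vertices and indegree at most $\delta$, which has depth at least $g$ after
the deletion of any set of at most $2e$ vertices. Then we can construct a
graph $G$ with $O(n)$ vertices, one sink and indegree at most $\delta$, such
that $\cc(G)\ge en/2$.
\end{lem}

\begin{proof}
Identify the inputs of an $n$-superconcentrator with the vertices of $H$,
and choose $e+1$ of its outputs. Add a path $z_1\cdots z_{2n}$, and give
each $z_i$ the next $\delta-1$ chosen outputs, in cyclic order, as further
parents. Any $g$ consecutive vertices of the path then have all the chosen
outputs among their parents. Discard the vertices with no path to $z_{2n}$,
and call the result $G$.

If $|S|\le e$, then more than $e$ vertices of $H-S$ have depth at least $g$,
since otherwise we could delete them all. Some $e+1$ of them are joined to
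the chosen outputs by disjoint paths, one of which avoids $S$. So some
chosen output has depth at least $g$ in $G-S$.

Consider any pebbling, and let $t_i$ be the first round in which $z_i$ is
pebbled, so that $t_1<t_2<\cdots$. Take $2g$ consecutive vertices
$z_{a+1},\dots,z_{a+2g}$, and let $I$ be the interval of rounds from
$t_{a+1}$ to $t_{a+2g}$. Suppose that $\sum_{t\in I}|P_t|\le ge$. Then, for
some residue class modulo $g$, the union $S$ of the sets $P_t$ with $t\in I$
in that class has size at most $e$.

If $t'\in I$ is in the class, then induction on $u$ shows that every vertex
of $P_{t'+u}\setminus S$ has depth at most $u$ in $G-S$. Hence, for every
$t\in I$ with $t\ge t_{a+1}+g-1$, all vertices of $P_t\setminus S$ have
depth less than $g$. But each parent of $z_{a+g+1},\dots,z_{a+2g}$ is
pebbled in such a round. This contradicts the previous paragraph.

Since $g\le n$, there are $\lfloor n/g\rfloor\ge n/(2g)$ disjoint intervals
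$I$ of this kind, each costing more than $ge$.
\end{proof}

Putting Proposition~\ref{prop:deep} and Lemma~\ref{lem:overlay} together
gives the examples we want.

\begin{cor}\label{cor:explicit}
Given a sufficiently large $N$, we can construct, deterministically and in
time polynomial in $N$, a graph $G$ with at most $N$ vertices and
indegree~$2$ such that $\cc(G)=\Omega(N^2\log\log N/\log N)$.
\end{cor}

\begin{proof}
Take $x=(\ln h)/1000$. For large $h$, the bound in
Proposition~\ref{prop:deep} is $mh^{0.112}/(2\sqrt{3x})$, which exceeds
$xm$. So Lemma~\ref{lem:overlay} applies to $G_h$ with $\delta=2$ and
$e=\lfloor xm/2\rfloor$. It gives a graph with at most $Cmh$ vertices, for
an absolute constant $C$, and with cost $\Omega(m^2h\log h)$. Choose the
largest $h$ with $Ch2^h\le N$. Then $h=\Theta(\log N)$ and
$m=\Theta(N/\log N)$.
\end{proof}

\section{Graphs of larger indegree}\label{sec:indegree}

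We next ask how the maximum cost grows with the indegree. An upper bound
comes from two known results. Valiant's lemma~\cite{Val} states that, if an
acyclic graph has $\mu$ edges and depth at most $2^\lambda$, then for any
integer $k\le\lambda$ we can reduce its depth to at most $2^{\lambda-k}$ by
deleting at most $k\mu/\lambda$ edges. We may equally delete the heads of
these edges. Alwen and Blocki~\cite{AB} show that, if deleting $e$ vertices
leaves depth at most $d$, then
\[
\cc(G)=O\bigl(N(e+\delta g)+N^2d/g\bigr)
\]
whenever $d\le g\le N$. With $\lambda=\lceil\log N\rceil$,
$k=\lceil2\log\lambda\rceil$ and $g=\lceil N/\lambda\rceil$, this gives
$CC(N,\delta)=O(\delta N^2\log\log N/\log N)$.

For the lower bound, we replace $\Gamma$ by a random graph in which the
distribution of edge lengths is harmonic, much as in~\cite{ABH}. Again we
bound the weight of the reversed pairs and apply Lemma~\ref{lem:tree}.

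\begin{thm}\label{thm:all}
Uniformly for $\delta\ge2$ and large $N$,
\[
CC(N,\delta)=\Theta\Bigl(N^2\min\Bigl\{1,\frac{\delta\log\log N}{\log N}\Bigr\}\Bigr).
\]
\end{thm}

\begin{proof}
Only the lower bound remains. Let $n$ be a small constant multiple of $N$.
As $CC$ is non-decreasing in $\delta$, we may assume that
$\delta\le\log n/\log\log n$. Put
\[
\eta=1+\ln n,\qquad
L=\Bigl\lceil\frac{100\eta}{(\delta-1)\ln\ln n}\Bigr\rceil,\qquad
m=\Bigl\lfloor\frac n{2L}\Bigr\rfloor,\qquad
x=\frac{\eta}{L(\delta-1)}.
\]
Then $m=\Theta(\delta n\log\log n/\log n)$ and $x\le(\ln\ln n)/100$.

Start with $m$ disjoint directed paths $Q_1,\dots,Q_m$, each with $2L$
vertices. Each of the first $L$ vertices of $Q_q$ makes $\delta-1$
independent trials. A trial \emph{selects} $p<q$ with probability
$1/(\eta(q-p))$, and otherwise selects nothing. If it selects $p$, the last
vertex of $Q_p$ becomes a parent of the vertex making the trial. Call the
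resulting graph $H$.

Fix $U\subseteq[m]$. For $q\in U$, let $\ell(q)$ be the greatest number of
terms in a sequence of elements of $U$ that ends at $q$, and in which each
term after the first selects its predecessor. Assign to $q$ the one-point
interval $[\ell(q),\ell(q)]$. Let $w^-(q)$ be the weight of the reversed
pairs $(p,q)$ with $p\in U$.

Condition on the trials made in $Q_1,\dots,Q_{q-1}$. Then
$w^-(q)=f(\ell(q))$, where
\[
f(\theta)=\sum_{p\in U,\ p<q,\ \ell(p)\ge\theta}\frac1{q-p}
\]
is a known non-increasing function. Given $y>0$, let $\theta$ be the largest
positive integer with $f(\theta)\ge y$; if there is none, then $w^-(q)<y$.
If $w^-(q)\ge y$, then $\ell(q)\le\theta$, so no trial in $Q_q$ selects any
$p\in U$ with $\ell(p)\ge\theta$. This has probability at most
$(1-y/\eta)^{L(\delta-1)}\le\exp(-y/x)$.

It follows that the conditional expectation of $\exp(w^-(q)/(2x))$ is at
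most~$2$. By Markov's inequality, $\sum_{q\in U}w^-(q)>4xm$ with probability
at most $2^m\exp(-2m)$. Since $4^m\exp(-2m)<1$, we can fix $H$ so that, for
every $U$, the reversed pairs in $U$ have total weight at most $4xm$.

Now delete a set $S$ of at most $m/10$ vertices, and let $U$ index the paths
$Q_q$ that avoid $S$. Call $p\in U$ \emph{good} if $U$ contains at least
half of every subinterval of $[m]$ that starts at $p+1$ or ends at $p-1$.
The left ends of the intervals in which $U$ has a minority can be covered
greedily by disjoint such intervals, whose total length is at most $2|S|$.
The same holds for right ends. So at least $m-5|S|\ge m/2$ elements are
good.

Renumber $U$ consecutively. This at most doubles the weight of any pair
containing a good element, so the average of the new $w(p)$ over good $p$ is
at most $32x$. By Lemma~\ref{lem:tree} and Jensen's inequality, $\ell$ takes
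at least $(m/2)\exp(-32x)$ distinct values. Each term of a sequence counted
by $\ell$ contributes at least $L$ vertices to a path of $H-S$. Hence $H-S$
has depth at least
\[
\tfrac12Lm\exp(-32x)=\Omega\bigl(n/(\log n)^{1/3}\bigr).
\]
With $e=\lfloor m/20\rfloor$, the number $g$ in Lemma~\ref{lem:overlay} is
$O(n\log\log n/\log n)$. So that lemma applies, and gives a graph of cost
$\Omega(mn)$, as required.
\end{proof}

\section{Space-time cost}\label{sec:st}

We end with a second measure. The \emph{space-time cost} of a pebbling
$P_0,\dots,P_t$ is $t\max_i|P_i|$. A pebbling is \emph{reversible} if $P_t$
consists of the sink alone, and the parents of any vertex that gains or
loses a pebble in round $i$ all lie in $P_{i-1}\cap P_i$. Blocki, Holman and
Lee~\cite{BHL} introduced this game to model quantum attacks on memory-hard
functions. They asked whether a graph of bounded indegree can have
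reversible space-time cost $\Omega(N^2)$.

We show that it cannot, and determine the maximum. The pebbling of Alwen and
Blocki does not help directly, since it periodically covers most of the
graph with pebbles. We replace those phases by a reversible, batched form of
the recursion of Hopcroft, Paul and Valiant~\cite{HPV} and of Lengauer and
Tarjan~\cite{LT}.

A \emph{$b$-move} places pebbles on a set $M$ of at most $b$ empty vertices,
or removes them from a set $M$ of at most $b$ pebbled vertices. It is
allowed when all parents of $M$ outside $M$ are pebbled. Every move can be
undone by a move. In a graph of depth $d$, a move takes at most $d$
reversible rounds, since we can treat $M$ in order of depth, or in the
opposite order. A sequence of moves can also be run while a set $F$ of
pebbles is kept in place, by replacing each $M$ with $M\setminus F$.

\begin{lem}\label{lem:moves}
Let $j\ge3$ and $1\le b\le N$. Let $H$ be an acyclic graph with at most $N$
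vertices, $\mu$ edges and indegree at most $\delta$, where $\delta\ge2$. For
any set $Y$ of at most $b$ vertices, there is a sequence of at most
$(12\delta N/b)^{2^j}$ $b$-moves from $\emptyset$ to $Y$ that never uses
more than $3\mu/j+2^j\delta b$ pebbles.
\end{lem}

\begin{proof}
Define $c_j=2^j\delta-\delta-1$, so that $c_j=2c_{j-1}+\delta+1$. Define
$\Lambda_3=2\lceil N/b\rceil$ and $\Lambda_j=(2\delta+2)\Lambda_{j-1}^2$, so
that $\Lambda_j\le(12\delta N/b)^{2^j}$. We prove by induction on $j$ that
$\Lambda_j$ moves and $3\mu/j+c_jb$ pebbles suffice.

For $j=3$, pebble $Y$ and all the vertices that have a child, $b$ at a time
in topological order. Then clear those outside $Y$ in the opposite order.

For $j\ge4$, let $H_1$ be the shortest initial segment of a topological
order that spans at least $\mu/2$ edges, and let $H_2$ be the rest. They
span $\mu_1\le\mu/2+\delta$ and $\mu_2\le\mu/2$ edges, and there are
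$x=\mu-\mu_1-\mu_2$ edges between them. By a \emph{run}, we mean a sequence
given by the induction hypothesis for $H_1$ or $H_2$. Begin with a run that
pebbles $Y\cap H_1$, and keep these pebbles.

Suppose that $x\le\mu/j$. Use at most $\lceil N/b\rceil$ runs to pebble the
vertices of $H_1$ that have a child in $H_2$. Then perform the run for
$Y\cap H_2$, and undo the runs just used in $H_1$. This takes at most
$(\Lambda_3+2)\Lambda_{j-1}\le\Lambda_j$ moves. As $j\ge4$, the number of
pebbles is at most
\[
\frac\mu j+b+\frac{3(\mu/2+\delta)}{j-1}+c_{j-1}b\le\frac{3\mu}j+c_jb.
\]

Suppose instead that $x>\mu/j$. Perform the run for $Y\cap H_2$. Before each
of its moves, use at most $\delta$ runs in $H_1$ to pebble the at most
$\delta b$ parents required there, and undo these runs after the move. This
takes at most $\Lambda_{j-1}+\Lambda_{j-1}(1+2\delta\Lambda_{j-1})\le\Lambda_j$
moves. The number of pebbles is at most
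\[
(\delta+1)b+\frac{3(\mu-x)}{j-1}+2c_{j-1}b\le\frac{3\mu}j+c_jb.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:st}
Fix $\delta\ge2$. Every acyclic graph with $N$ vertices, one sink and
indegree at most $\delta$ has a reversible pebbling with $O(N)$ rounds and
$O(N/\log\log N)$ pebbles. Moreover, the maximum over such graphs of the
least space-time cost is $\Theta(N^2/\log\log N)$, both for ordinary and for
reversible pebblings.
\end{thm}

\begin{proof}
Let $G$ be such a graph, with $N$ large. Put $\lambda=\lceil\log N\rceil$,
$j=\lfloor\frac12\log\lambda\rfloor$ and $b=\lfloor N/\lambda\rfloor$. Then
Lemma~\ref{lem:moves} uses $O(N/j)$ pebbles and at most
$\Lambda=2^{O(\sqrt\lambda\log\lambda)}$ moves. By Valiant's lemma with
$k=\lfloor\lambda/j\rfloor$, there is a set $S$ of at most $\delta N/j+1$
vertices, including the sink, such that $G-S$ has depth
$d\le4N2^{-\lambda/j}$. Note that $\lambda\Lambda d=o(N)$.

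Cut a topological order into $O(\lambda)$ consecutive batches of at most $b$
vertices. We treat the batches in turn. After each one, the pebbles will be
exactly on the vertices of $S$ in the batches treated so far.

Let $M$ be the next batch, and let $H$ be the graph induced by the vertices
outside $S$ in earlier batches. At most $\delta b$ parents of $M$ lie in
$H$, and we pebble them by at most $\delta$ applications of
Lemma~\ref{lem:moves} to $H$. These moves are legal in $G$, because the
earlier vertices of $S$ are pebbled. Each takes at most $d$ rounds. Next,
pebble $M$ one vertex at a time, and clear $M\setminus S$ in the opposite
order. Finally, undo the moves made in $H$.

After $2N+O(\lambda\Lambda d)=O(N)$ rounds, exactly $S$ is pebbled. Now run
the whole process backwards, but leave the pebble on the sink. This is a
reversible pebbling with $O(N)$ rounds and $O(N/\log\log N)$ pebbles.

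The matching lower bound follows from the time-space trade-off of Lengauer
and Tarjan~\cite{LT}. By their theorem, there is a constant $c>0$ such that,
for large $n$, some graph of indegree~$2$ with at most $n$ vertices has the
following property: any pebbling of all its sinks that moves one pebble at a
time, and uses at most $cn/\log\log n$ pebbles, takes at least $n^3$ moves.
Add a path with $n$ vertices, making each old sink a parent of a different
vertex of the path. A pebbling of the new graph with $t$ rounds and $s$
pebbles has $t\ge n$. Carried out one pebble at a time, it uses at most $2s$
pebbles and $2st$ moves. So either $2s>cn/\log\log n$ or $2st\ge n^3$. In
both cases $st=\Omega(n^2/\log\log n)$.
\end{proof}

Thus, for bounded indegree, the maximum space-time cost exceeds the maximum
cumulative cost by a factor of order $\log N/(\log\log N)^2$. We have not
determined the leading constant in either problem. Also, the graphs in
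Section~\ref{sec:indegree} are random, and our gadgets do not seem to adapt
to the largest indegrees considered there.

\begin{prob*}
Construct explicit graphs with $N$ vertices, indegree
$O(\log N/\log\log N)$ and cumulative cost $\Omega(N^2)$.
\end{prob*}

\end{document}
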